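\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\st}[1]{\par\medskip\textbf{#1}: }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{\textbf{Multi-Dimensional Conservation Laws\\ of the Benney Hierarchy\\ and Gelfand--Fuks Cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the polynomial $M$-dimensional conservation laws of the first $M-1$ commuting Benney chains, for every $M\geq 3$ and any number of derivatives. They are generated by the times, the ordinary conservation laws, and a family of new closed forms. This family is indexed by generators of the minimal model of the Gelfand--Fuks complex of the Poisson algebra in two variables. All relations are determined. In dimension three the laws of Makridin and Pavlov turn out to be complete. In every higher dimension there are laws which are not equivalent to hydrodynamic ones. The lists in dimensions four and five are given explicitly, and the Gelfand--Kalinin--Fuks class yields a six-dimensional law with nine derivatives.
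\end{abstract}

\tableofcontents

\bigskip
\textit{keywords}: Benney chain, dispersionless Kadomtsev--Petviashvili hierarchy, multi-dimensional conservation laws, Gelfand--Fuks cohomology.

\section{Introduction}\label{sec:intro}

The Benney chain $A^k_t=A^{k+1}_x+kA^{k-1}A^0_x$ belongs to a family of commuting \textit{two-dimensional} systems \cite{Ben,KM,TT}, the dispersionless Kadomtsev--Petviashvili hierarchy
\begin{equation}\label{lax}
\partial_n\lambda=\{B_n,\lambda\},\qquad
\lambda=p+\sum_{k\geq0}\frac{A^k}{p^{k+1}},\qquad B_n=\frac1n(\lambda^n)_+ .
\end{equation}
Here $\{f,g\}=f_pg_x-f_xg_p$, the derivative along $t_n$ is $\partial_n$, and $(t_1,t_2,t_3,t_4)=(x,t,y,z)$. The subscripts $+$ and $-$ select the nonnegative and the negative powers of $p$.

Let $\cA$ be the algebra of complex polynomials in all $\partial_x^jA^k$, and put
\[
\Omega_M=\cA\otimes\Lambda(dt_1,\ldots,dt_M),\qquad d=\sum_{n=1}^M dt_n\,\partial_n .
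\]
Throughout, $\Lambda$ denotes a free graded-commutative algebra. A local \textit{$M$-dimensional} conservation law $\partial_1F_1+\ldots+\partial_MF_M=0$ with $F_n\in\cA$ is a closed form of degree $M-1$. It is trivial if the form is exact. So the space of these laws is $\HH^{M-1}(\Omega_M)$. A form has \textit{order} $r$ if each of its monomials contains $r$ differentiations in $x$. Forms of order zero are called \textit{hydrodynamic}.

The ordinary conservation laws come from the inverse series $p(\lambda)=\lambda-\sum H_k\lambda^{-k-1}$. With $B=\sum_{n\leq M}B_n\,dt_n$, they are the closed one-forms $\omega_k=H_{k-1}dx+\ldots$ in the expansion
\begin{equation}\label{omega}
\omega(\lambda)=B\big|_{p=p(\lambda)}=\sum_{n=1}^M\frac{\lambda^n}{n}\,dt_n-\sum_{k\geq1}\lambda^{-k}\omega_k .
\end{equation}
Since $\res_\lambda\omega\wedge\omega_\lambda=\res_pB\wedge B_p=0$, they satisfy
\begin{equation}\label{rel}
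\varpi:=\sum_{n=1}^M dt_n\wedge\omega_n=0 .
\end{equation}

Makridin and Pavlov \cite{MP} claimed that $M-1$ commuting integrable flows always have infinitely many $M$-dimensional conservation laws. For (\ref{lax}) they obtained, from a hydrodynamic ansatz, a two-parameter generating equation for $M=3$ and an example for $M=4$. Further constructions appeared in \cite{Mak,MP2}. Ferapontov and Vermeeren \cite{FV} related higher-order laws of linearly degenerate equations to Lagrangian multiforms. Exterior algebras modulo one quadratic element occur in the work of Nakayashiki and Smirnov on hyperelliptic Jacobians and KdV fields \cite{NS,Nak}. Recently Yanagida \cite{Yan} determined the closed two-forms of the modified KdV hierarchy in certain weights. For the Benney chains we know of no earlier completeness theorem with $M\geq3$, and of no non-hydrodynamic law.

Our classification involves the Lie algebra $\fp=\CC[x,p]$ with the above bracket. Let $C^*(\fp)$ be its Gelfand--Fuks complex, formed by the cochains which depend on finitely many Taylor coefficients. Let $\Lambda V\to C^*(\fp)$ be the Sullivan minimal model. Thus $\Lambda V$ has a differential without linear part, and the map is a \textit{quasi-isomorphism}, that is, an isomorphism in cohomology. We write $V^q_a$ for the generators of degree $q$ and Gelfand--Fuks weight $2a$. Here the coefficient of $x^ip^j$ has Gelfand--Fuks weight $i+j-2$.

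\st{Theorem 1}\textit{Let $M\geq3$. To each basis element $\nu\in V^q_a$ with $q\geq5$ there corresponds a closed form $\sigma_\nu\in\Omega_M$ of degree $q-2$ and order $a+q-2\geq2$, such that
\[
\frac{\Lambda(dt_1,\ldots,dt_M,\omega_1,\omega_2,\ldots)}{(\varpi)}\otimes\Lambda(\sigma_\nu)\longrightarrow\HH^*(\Omega_M)
\]
is an isomorphism in all degrees less than $M$.}

\medskip
In particular, the hydrodynamic $M$-dimensional laws are spanned by the coefficients of $\omega(\lambda_1)\wedge\ldots\wedge\omega(\lambda_{M-1})$, and all relations among them follow from (\ref{rel}). The first new generators can be written down.

\st{Theorem 2}\textit{Call the forms $\sigma_\nu$ exotic generators.}
\begin{enumerate}
\item[(a)] \textit{There are none of degree one or two. Every three-dimensional law is equivalent to a linear combination of constant forms, the forms $dt_n\wedge\omega_k$, and coefficients of the generating equation of} \cite{MP}.
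\item[(b)] \textit{There is exactly one of degree three and exactly one of degree four. One can take}
\begin{equation}\label{sigma}
\begin{aligned}
\sigma_3&=\res_p\frac{\lambda_x}{\lambda_p}\,B_p\wedge B_{pp}\wedge B_{px},\\
\sigma_4&=\res_p\frac{\lambda_x}{\lambda_p}\,B\wedge B_p\wedge B_{pp}\wedge B_{px}.
\end{aligned}
\end{equation}
\item[(c)] \textit{In every degree $k\geq3$ there is exactly one of order two. The order of any exotic generator of degree $k$ is at most $k(k+1)/2-4$.}
\item[(d)] \textit{The Gelfand--Kalinin--Fuks class gives one of degree five and order nine.}
\end{enumerate}

\subsection{Example: The Benney Triple}

Put $u=H_0$, $v=H_1$, $w=H_2$ and $s=H_3-H_0H_1$. The first three chains contain the equations
\begin{gather*}
u_t=v_x,\qquad v_t=w_x-uu_x,\qquad w_t=s_x,\\
u_y=w_x,\qquad v_y=s_x,\qquad u_z=(s+uv)_x .
\end{gather*}
Substituting them, one checks the \textit{four-dimensional} conservation law
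\begin{multline}\label{four}
\bigl(u_x^2\bigr)_z-\bigl(3u_xv_x\bigr)_y+\bigl(u_xw_x+2v_x^2-3uu_x^2\bigr)_t\\
-\bigl(v_xw_x-4uu_xv_x+vu_x^2\bigr)_x=0 .
\end{multline}
This is the equation $d\sigma_3=0$. By Theorems 1 and 2, it is not equivalent to a hydrodynamic law. Moreover, every polynomial four-dimensional law is equivalent to a multiple of (\ref{four}) plus a combination of coefficients of $\omega(\lambda)\wedge\omega(\zeta)\wedge\omega(\eta)$.

\medskip
We proceed in three steps. In Section \ref{sec:dkp} we allow dependence on times and potentials, and prove that the additional symmetries act trivially on conservation laws. In Section \ref{sec:poisson} we find a model for the cochains of this symmetry algebra. In Section \ref{sec:laws} these facts are combined to prove Theorems 1 and 2. The Appendix \ref{sec:app} proves a lemma used in Section \ref{sec:poisson}, and the Conclusion \ref{sec:conc} lists what remains open.

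\section{The Dispersionless Kadomtsev--Petviashvili Hierarchy}\label{sec:dkp}

\subsection{Potentials and Additional Symmetries}

We recall the dressing construction and the additional symmetries \cite{OS,TT}. We present them as vector fields on a prounipotent group, as Feigin and Frenkel did for soliton equations \cite{FF}.

Let $\fg=\CC[x,p^{\pm1}]=\fp\oplus\fg_-$, where $\fg_-=p^{-1}\CC[x,p^{-1}]$. Let $G$ be the prounipotent group of canonical transformations $g=\exp\operatorname{ad}\varphi$ with $\varphi=\sum_{k\geq1}\varphi_k(x)p^{-k}$ and $\varphi_k\in\CC[[x]]$. Put $\lambda=gp$ and $\mu=gx$. The form $p\,dx+\mu\,d\lambda$ is closed, so it equals $dS$ for a unique series
\[
S=x\lambda-\sum_{k\geq1}\phi_k(x)\lambda^{-k}.
\]
Here $\phi_k'=H_{k-1}$, and $\phi_k+\varphi_k$ is a differential polynomial in $\varphi_1,\ldots,\varphi_{k-1}$. Hence the values of $\partial_x^j\phi_k$ at $x=0$ are coordinates on $G$. The algebra of polynomial functions on $G$ is
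\[
\cP=\cA[\phi_1,\phi_2,\ldots].
\]
Let $\fm\subset\cP$ be the ideal generated by these coordinates.

For $\xi\in\fg$ let $X_\xi$ be the vector field $\dot gg^{-1}=\operatorname{ad}(g\xi)_-$, so that
\[
X_\xi(g\eta)=\{(g\xi)_-,g\eta\}.
\]
The identity $\{f_-,h\}_-+\{f,h_-\}_--\{f_-,h_-\}=\{f,h\}_-$ gives $[X_\xi,X_\eta]=X_{\{\xi,\eta\}}$. The Hamilton--Jacobi equation reads $X_\xi S=(g\xi)_-$ at fixed $x,\lambda$. Consequently the derivations $\partial_n=-X_{p^n/n}$ extend the flows (\ref{lax}) to $\cP$, and
\begin{equation}\label{pot}
d\phi_k=\omega_k,\qquad X_{p^{-k}}=-\partial/\partial\phi_k,\qquad X_1=0 .
\end{equation}

\st{Definition}\textit{The extended complex is}
\[
W=W_M=\cP[t_1,\ldots,t_M]\otimes\Lambda(dt_1,\ldots,dt_M),\quad d=\sum dt_n\Bigl(\frac{\partial}{\partial t_n}+\partial_n\Bigr).
\]

The algebra $\fg$ acts on $W$ by the derivations
\[
Y_\xi=X_{\xi^t},\qquad \xi^t=\xi\Bigl(x+\sum_{n\leq M} t_np^{n-1},\,p\Bigr).
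\]
They commute with $d$, because $\partial\xi^t/\partial t_n=\{p^n/n,\xi^t\}$.

We use the following gradings. The monomial $x^ip^j$ and its dual basis vector both have \textit{bidegree} $(i-1,j-1)$. Accordingly, $\partial_x^j\phi_k$ has bidegree $(j-1,-k-1)$, while $t_n$ and $dt_n$ have bidegree $(-1,n-1)$. All differentials preserve the bidegree. An element of degree $k$ and bidegree $(a,b)$ has \textit{order} $a+k$ and \textit{weight} $a-b$. On $\Omega_M$ this is the order defined earlier. The weights of $\partial_x^jA^m$, $dt_n$ and $\omega_k$ are $j+m+2$, $-n$ and $k$. The Gelfand--Fuks weight is a different quantity, namely $a+b$. Outside the Appendix, linear functionals and cochains are finite sums of homogeneous ones, and all morphisms preserve the bidegree.

Let $\fa\subset\fg$ be the abelian subalgebra spanned by $p^n$ with $n\leq M$, $n\neq0$.

\st{Lemma 1}\textit{For $\mathfrak k=\fg$ and $\mathfrak k=\fa$, setting $t=dt=0$ gives a quasi-isomorphism $C^*(\mathfrak k;W)\to C^*(\mathfrak k;\cP)$. Restriction to $\fp$ and evaluation at $g=1$ give a quasi-isomorphism $C^*(\fg;\cP)\to C^*(\fp)$.}

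\st{Proof}Extend cochains $\CC[t]$-linearly and write $c(\xi_1,\ldots,\xi_q)=\tilde c(\xi_1^t,\ldots,\xi_q^t)$. By Cartan's formula, the total differential acts on $\tilde c$ as
\[
\delta+d_t-\sum dt_n[\delta,\iota_n].
\]
Here $\delta$ is the Lie algebra differential for the action $X$, $d_t=\sum dt_n\,\partial/\partial t_n$, and $\iota_n$ is insertion of $p^n/n$. Since the $p^n$ commute, this operator equals $e^{-N}(\delta+d_t)e^N$ with $N=\sum dt_n\iota_n$. Both changes of variables are the identity at $t=dt=0$. The polynomial Poincar\'e lemma, applied to the values of cochains, now proves the first claim.

The fields $X_\xi$ vanish at $g=1$ for $\xi\in\fp$, and they are the left-invariant fields for $\xi\in\fg_-$. Therefore applying an element of $U\fg$ to a function and evaluating at $1$ identifies $\cP$ with the graded dual of $U\fg/\fp U\fg\cong U\fg_-$. The second claim is Shapiro's lemma.\eop

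\subsection{Linearisation}\label{subsec:lin}

We filter by the powers of $\fm$ and use the Gelfand--Dickey symbolic notation. A similar reduction to Koszul complexes is used in \cite{Yan}. The symbol of $\partial_x^j\phi_{m+1}$ is $\kappa^jz^m$; here $z$ is an auxiliary variable, unrelated to $t_4$. Then
\[
\fm^n/\fm^{n+1}=R_n:=\CC[z_1,\kappa_1,\ldots,z_n,\kappa_n]^{S_n}.
\]
Since $\partial_r\phi_k\equiv\partial_x\phi_{k+r-1}$ modulo $\fm^2$, the flow $\partial_r$ acts on $R_n$ as multiplication by
\[
P_r=\kappa_1z_1^{r-1}+\ldots+\kappa_nz_n^{r-1}.
\]

\st{Lemma 2}\textit{For $k<M$ the maps
\[
\HH^k(W_M)\to\HH^k(W_M/\fm^{k+1}W_M),\qquad \HH^k(W_M)\to\HH^k(W_k)
\]
are injective. The second one sets $t_n=dt_n=0$ for $n>k$.}

\st{Proof}The locus where $z_1,\ldots,z_n$ take $l$ distinct values has codimension $n-l$. On it the equations $P_1=\ldots=P_M=0$ are linear in $\kappa$, of rank $\min(l,M)$. So their zero set in $\CC^{2n}$ has codimension at least $\min(n,M)$. In a polynomial ring, Koszul cohomology vanishes below the codimension. This persists after taking $S_n$-invariants. Thus $R_n\otimes\Lambda(dt)$ has no cohomology in degree $k<M$ when $n>k$.

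Each bidegree of $\cP\otimes\Lambda(dt)$ is finite-dimensional, so $\HH^k(\fm^{k+1}\otimes\Lambda(dt))=0$. The degree in $t$ defines an increasing exhaustive filtration of $\fm^{k+1}W$, whose quotients are sums of copies of this complex. Hence $\HH^k(\fm^{k+1}W)=0$, and the first map is injective.

For $n\leq k<r$, division of $z^{r-1}$ by $\prod_{i\leq n}(z-z_i)$ gives $P_r=\sum_{j\leq k}c_{rj}P_j$ with symmetric polynomials $c_{rj}(z)$. The substitution $t'_j=t_j+\sum_{r>k}c_{rj}t_r$ identifies the $n$-th graded piece of $W_M$ with that of $W_k$, tensored with the polynomial de Rham complex in $t_{k+1},\ldots,t_M$. So $W_M/\fm^{k+1}W_M\to W_k/\fm^{k+1}W_k$ is a quasi-isomorphism. The second claim now follows from the first.\eop

\subsection{Invariance of Conservation Laws}

\st{Proposition 1}\textit{The Lie algebra $\fg$ acts by zero on $\HH^k(W_M)$ for $k<M$.}

\st{Proof}Write $Z_m=Y_{p^m}$. These operators commute, and $Z_0=0$. Let $J$ be the ideal of polynomials in the $Z_m$, $m\neq0$, which annihilate $\HH^k(W)$.

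\textit{Step 1: $J\neq0$.} For $n=k$ the polynomials $P_3,\ldots,P_{2k+3}$ depend on $2k$ variables, so they are algebraically dependent. They are linear in $\kappa$, so there is a homogeneous relation of positive degree. Setting some $\kappa_i$ to zero shows that it holds for all $n\leq k$. The corresponding polynomial in $Z_m=-m\partial_m$ maps $\fm^n$ to $\fm^{n+1}$ for $n\leq k$. By Lemma 2, its $(k+1)$-th power lies in $J$. Call this power $Q_0$, and let $s$ be its degree.

\textit{Step 2: $Z_2^s\in J$.} For a polynomial $\pi(m)$ and $i\in\mathbb Z$ put
\[
D_{\pi,i}=\sum_{m\neq0}\pi(m)Z_{m+i}\frac{\partial}{\partial Z_m}.
\]
The derivation $D_{m,i}$ is the commutator with $-Y_{xp^{i+1}}$, so it preserves $J$. Suppose that $D_{\pi,i}$ preserves $J$ for all $i$. For $Q\in J$ and large $j$,
\[
D_{m,i+j}D_{\pi,-j}Q=(D_{m\pi,i}-jD_{\pi,i})Q+\sum_m\pi(m)Z_{m-j}\,D_{m,i+j}\frac{\partial Q}{\partial Z_m},
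\]
where the subscript $m$ of $D$ always denotes the identity polynomial. By (\ref{pot}), the last sum kills any given form once $j$ is large. Thus $D_{m\pi,i}Q$ kills every cohomology class, and lies in $J$.

By induction, $D_{\pi,i}$ preserves $J$ whenever $\pi(0)=0$. Such a polynomial takes arbitrary values on a finite set of nonzero integers. Hence each $Z_2\,\partial/\partial Z_m$ preserves $J$. Applying $s$ of these operators, chosen according to a monomial of $Q_0$, gives a nonzero multiple of $Z_2^s$.

\textit{Step 3.} The elements $e=p^2/2$, $h=-xp$, $f=-x^2/2$ span $\mathfrak{sl}_2$. The annihilator of $\HH^k(W)$ in $U\mathfrak{sl}_2$ contains $e^s$ and all its conjugates. Their symbols have no common zero in $\mathfrak{sl}_2^*\setminus\{0\}$, so the annihilator has finite codimension. Therefore $h$ acts diagonally, with finitely many eigenvalues. Since $\{h,p^m\}=mp^m$, the element $p^m$ acts by zero for large $m$.

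The ideal generated by this $p^m$ is all of $\fg$. Indeed, brackets with $xp^j$ give every power of $p$, and $\{p,\cdot\}=\partial_x$ is surjective.\eop

\section{The Poisson Algebra}\label{sec:poisson}

\subsection{The Minimal Model}

The element $xp$ acts on cochains through the weight. So the cohomology of $\fp$, and that of the Hamiltonian algebra $\fh=\fp/\CC$, lies in bidegrees $(a,a)$. We label a class by the pair $(q,a)$, where $q$ is its degree.

We use the theorem of Gelfand, Kalinin and Fuks \cite{GKF}, as stated in \cite[Theorem 1]{KoM}:

\medskip
\textit{For $a\leq4$ the space $\HH^*(\fh,\mathfrak{sl}_2)$ has a basis consisting of the unit, the symplectic class $(2,-1)$, the Pontryagin class $(4,0)$ and one further class $(7,4)$.}

\medskip
The last one is the Gelfand--Kalinin--Fuks class. The generator of $\HH^3(\mathfrak{sl}_2)$ transgresses to the Pontryagin class. Hence, for $a\leq4$, a basis of $\HH^*(\fh)$ has the labels
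\[
(0,0),\quad(2,-1),\quad(5,-1),\quad(7,0),\quad(7,4),\quad(10,4).
\]
The central extension $\fp\to\fh$ gives the long exact sequence
\begin{equation}\label{gysin}
\ldots\to\HH^{q-2}(\fh)_{a+1}\to\HH^q(\fh)_a\to\HH^q(\fp)_a\to\HH^{q-1}(\fh)_{a+1}\to\ldots,
\end{equation}
whose first displayed map is multiplication by the symplectic class. Thus, for $a\leq2$, a basis of $\HH^*(\fp)$ has the labels
\begin{equation}\label{list}
(0,0),\quad(3,-2),\quad(5,-1),\quad(6,-2),\quad(7,0),\quad(8,-1).
\end{equation}

Moreover, $\HH^1(\fp)=\HH^2(\fp)=0$ for all $a$. The first equality holds because $\fp$ is perfect. For the second, take an $\mathfrak{sl}_2$-invariant cocycle $c$. It pairs only homogeneous polynomials of equal degree. The cocycle identity for $p,f,g$ with $\deg f=j+1$ and $\deg g=j\geq2$ gives $c(f_x,g)=0$. So $c$ is supported on linear polynomials, and is a multiple of the coboundary $\{f,g\}(0)$.

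Call a space \textit{admissible} if, in each degree, the first component $a$ of the bidegree is bounded below, and each value of $a$ contributes a finite-dimensional subspace. The complex $C^*(\fp)$ is admissible. The usual inductive construction \cite[\S12]{FHT} therefore gives a bigraded minimal model
\[
\cM=(\Lambda V,D)\longrightarrow C^*(\fp),
\]
where $V$ is admissible and lies in degrees $q\geq3$ and bidegrees $(a,a)$.

\st{Lemma 3}\textit{There is exactly one generator $\nu_*$ of order at most three. It has degree three and order one. There is exactly one generator of order four in each degree $q\geq5$, and none in lower degrees.}

\st{Proof}Cohomology classes with $a\geq3$ have order at least six. By (\ref{list}), the only classes of positive degree and order at most five are $(3,-2)$, of order one, and $(5,-1)$, $(6,-2)$, of order four. Let $\nu_*$ represent the first.

The differential raises the order by one and has no linear part. Let $\nu$ be a generator of order at most three. By induction on the degree, $D\nu$ can involve only $\nu_*$. As $\nu_*^2=0$, we get $D\nu=0$. So $\nu$ represents a nonzero class, and is proportional to $\nu_*$.

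Let $T$ be the space of generators of order four. Then $D$ maps $T$ to $\nu_*T$, which consists of cocycles. This map is onto, since there is no cohomology of order five. Its kernel is the cohomology of order four. Thus $\dim T^q-\dim T^{q-2}$ equals one for $q=5,6$ and zero otherwise.\eop

\subsection{Laurent Polynomials}

Let $V_1$ and $V_2$ be copies of $V$ with the same bidegrees, and with degrees lowered by one and by two. Let $s_i$ be the derivation of degree $-i$ on $\Lambda V$ which sends $\nu$ to its copy $\nu_i$. Put
\begin{gather*}
\cM_1=\Lambda(V\oplus V_1)\ \subset\ \cM_2=\Lambda(V\oplus V_1\oplus V_2),\\
D\nu_1=-s_1D\nu,\qquad D\nu_2=\nu_1+s_2D\nu .
\end{gather*}
The algebra $\cM_1$ is the free loop space model of \cite{VS}. The projection $\cM_2\to\cM$ is a quasi-isomorphism, because it is one for the linear parts of the differentials.

\st{Proposition 2}\textit{There is a quasi-isomorphism of differential algebras $F:\cM_2\to C^*(\fg;W)$ which restricts to a quasi-isomorphism $f:\cM_1\to C^*(\fg)$.}

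\medskip
The statement about $f$ is a Poisson analogue of the theorems of Haefliger and Bott--Segal (see \cite{Fuks}) and of Hennion--Kapranov \cite{HK} on vector fields. Its proof requires one more notion.

\st{Definition}\textit{A jet algebra is a differential algebra $\cB=\Lambda(E\otimes\CC[\partial])$, where $E$ is admissible and lies in positive degrees, and where the differential commutes with the derivation $\partial$ of bidegree $(0,1)$.}

\medskip
Let $U$ be $\CC$ or $\CC^*$, with coordinate $p$, and let $E^\vee$ be the graded dual of $E$. A monomial $\partial^{j_1}e_1\cdots\partial^{j_n}e_n$ defines a polydifferential operator on $E^\vee\otimes\cO(U)$, namely the graded symmetrisation of $\prod_i\partial_p^{j_i}\langle e_i,\xi_i\rangle$. Substitution of differential polynomials corresponds to composition of operators. Hence
\[
C(\cB,U)=\operatorname{Sym}\bigl(E^\vee\otimes\cO(U)\bigr)
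\]
is a differential coalgebra, depending contravariantly on $\cB$. It is the chain complex of a local $L_\infty$-algebra with constant coefficients.

\st{Lemma 4}\textit{A quasi-isomorphism of jet algebras $\cB'\to\cB$, commuting with $\partial$, induces a quasi-isomorphism $C(\cB,U)\to C(\cB',U)$.}

\medskip
This lemma is proved in the Appendix.

\st{Proof of Proposition 2}The algebra $\cB=C^*(\fp)$ is a jet algebra, with $E^\vee=\CC[x]$ and with $\partial$ dual to $\partial_p$. The coalgebras $C(\cB,\CC)$ and $C(\cB,\CC^*)$ are the chain complexes of $\fp$ and $\fg$. Since $\partial_p=-\{x,\cdot\}$, we have $\partial=[\delta,\iota]$, where $\iota$ is insertion of $x$.

Let $\cB'$ be the jet algebra with $E=V\oplus\iota V$ which contains $\cM$ and satisfies
\[
D\iota\nu=\partial\nu-\iota D\nu .
\]
Here $\iota$ is an odd derivation of square zero, commuting with $\partial$. The map $\cM\to\cB$ extends uniquely to a morphism $\cB'\to\cB$ commuting with $\partial$ and $\iota$. The linear part of $D$ sends $\partial^j\iota\nu$ to $\partial^{j+1}\nu$. So $\cM\subset\cB'$ is a quasi-isomorphism, and hence so is $\cB'\to\cB$. Let $N_U$ be the graded dual of $C(\cB',U)$. Lemma 4 gives the left-hand quasi-isomorphisms in the commutative diagram
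\[
\begin{array}{ccccc}
C^*(\fg)&\longleftarrow&N_{\CC^*}&\longrightarrow&\cM_1\\
\downarrow&&\downarrow&&\downarrow\\
C^*(\fp)&\longleftarrow&N_{\CC}&\longrightarrow&\cM .
\end{array}
\]
To obtain the right-hand arrows, let $L$ be the $L_\infty$-algebra whose cochain algebra is $\cM$. The formula for $D$ says that $C(\cB',U)$ is the chain complex of $L\otimes\Omega^\bullet(U)$, where $\Omega^\bullet(U)$ is the algebraic de Rham complex. The inclusions
\[
\CC\subset\Omega^\bullet(\CC),\qquad\CC\oplus\CC\,dp/p\subset\Omega^\bullet(\CC^*)
\]
are quasi-isomorphisms. Filtering by word length shows that they induce quasi-isomorphisms of chain complexes. Their duals are the right-hand arrows, which are therefore surjective quasi-isomorphisms.

We now use three times the lifting property of (relative) Sullivan algebras with respect to surjective quasi-isomorphisms \cite[\S\S12, 14]{FHT}. First, choose a section $\cM_1\to N_{\CC^*}$. It defines $f$. Second, extend the resulting map $\cM_1\to N_\CC$ to $\cM_2$, lifting the projection $\cM_2\to\cM$. This gives a quasi-isomorphism $\cM_2\to C^*(\fp)$ compatible with $f$. Third, lift the latter, keeping $f$ fixed, along the surjective quasi-isomorphism $C^*(\fg;W)\to C^*(\fp)$ of Lemma 1. The result is $F$.\eop

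\section{Multi-Dimensional Conservation Laws}\label{sec:laws}

We use the following form of Zeeman's comparison argument \cite{Zee}.

\st{Lemma 5}\textit{Let a map of first-quadrant filtered complexes be an isomorphism on the rows $E_2^{*,j}$ with $j<k$. Then it is an isomorphism on $\HH^j$ for $j<k$. If it is a quasi-isomorphism, it is also an isomorphism on $E_2^{0,k}$.}

\st{Proof}For a complex $K$ with filtration $\mathcal F$, let $T^n$ consist of those $c\in\mathcal F^{n-k+1}K^n$ whose differential lies in $\mathcal F^{n-k+2}$. The first page of $T$ consists of the rows $j<k$ of that of $K$. The first page of $K/T$ consists of the remaining rows. So the map is a quasi-isomorphism on $T$. Also $\HH^j(K/T)=0$ for $j<k$, and $\HH^k(K/T)=E_2^{0,k}$. Both claims follow from the long exact sequence.\eop

\subsection{Nonlocal Conservation Laws}

We first classify the laws which may depend on the times and the potentials.

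\st{Theorem 3}\textit{There is a homomorphism of algebras $\bar F:\Lambda V_2\to\HH^*(W_M)$ which is an isomorphism in all degrees less than $M$.}

\st{Proof}Filter $\cM_2$ by the degree in $\cM_1$, and $C^*(\fg;W)$ by the number of arguments. The map $F$ respects these filtrations. Its part of filtration degree zero defines $\bar F$. Since $\cM_1$ has no elements of degree one, the map of second pages is
\[
f\cdot\bar F:\ \HH^q(\cM_1)\otimes(\Lambda V_2)^j\longrightarrow\HH^q\bigl(\fg;\HH^j(W)\bigr).
\]
Let $k<M$, and suppose that $\bar F$ is bijective in degrees $j<k$. For these $j$ the module $\HH^j(W)$ is admissible, and it is trivial by Proposition 1. The space $\HH^*(\fg)=\HH^*(\cM_1)$ is admissible too. So the right-hand side is $\HH^q(\fg)\otimes\HH^j(W)$, and $F$ is an isomorphism on the rows $j<k$.

By Lemma 5, $\bar F$ maps $(\Lambda V_2)^k$ bijectively onto the $\fg$-invariants of $\HH^k(W)$. By Proposition 1 this is the whole space.\eop

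\subsection{Local Conservation Laws}

\st{Proof of Theorem 1}Let $\hat t_n$ and $\hat\omega_k$ be the cochains dual to the basis $-p^n/n$, $p^{-k}$ of $\fa$. The algebra $\Lambda_M=C^*(\fa)=\Lambda(\hat t_n,\hat\omega_k)$ has zero differential, and all its elements have order zero. Put $K=C^*(\fa;W)$.

\textit{Step 1: $K$ computes $\HH^*(\Omega_M)$.} By Lemma 1, $K$ is quasi-isomorphic to $C^*(\fa;\cP)=\cP\otimes\Lambda_M$. Rename $\hat t_n$ as $dt_n$ in this complex. By (\ref{pot}), it is obtained from $\Omega_M$ by freely adjoining the $\phi_k$ and their differentials $\omega_k-\hat\omega_k$. Hence $\HH^*(K)=\HH^*(\Omega_M)$, and $\hat t_n,\hat\omega_k$ correspond to $dt_n,\omega_k$.

The inverse isomorphism is induced by the map $\Omega_M\to K$ which fixes $\cA$ and sends $dt_n$ to $dt_n+\hat t_n$. It follows that the projection $K\to W$ corresponds to the inclusion $\Omega_M\subset W$.

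\textit{Step 2: a model for $K$.} Let $\rho$ denote restriction of cochains from $\fg$ to $\fa$. By Lemma 3, $V=\CC\nu_*\oplus V'$, where $V'$ has order at least four. All generators of $\cM_1$ except $(\nu_*)_1$ have positive order. So the map $\rho f:\cM_1\to\Lambda_M$ kills them.

Every term of $s_2D\nu$ has a factor in $V$. Therefore $\rho F(\nu_2)$ is a cocycle for $\nu\in V'$. Let $\sigma_\nu\in\Omega_M$ be a homogeneous form representing it. For $\gamma=(\nu_*)_2$, the differential of $\rho F(\gamma)$ is an element $c\in\Lambda_M^2$. We obtain a morphism
\begin{equation}\label{model}
\Lambda_M\otimes\Lambda(\gamma)\otimes\Lambda V_2'\longrightarrow K,
\end{equation}
where $D\gamma=c$ and the other generators on the left are closed.

Filter both sides by the number of arguments from $\fa$. For $j<M$, the $\fa$-module $\HH^j(W)$ is trivial, and it has weight zero by Theorem 3. The weight spaces of $\Lambda^q\fa$ are finite-dimensional. Hence $E_2^{q,j}(K)=\Lambda_M^q\otimes\HH^j(W)$. By Theorem 3 and Lemma 5, the map (\ref{model}) is an isomorphism on cohomology in degrees less than $M$.

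As $M\geq3$, the kernel of $\Lambda_M^2\to\HH^2(\Omega_M)$ is spanned by $c$. By (\ref{rel}), $c$ is thus a nonzero multiple of $\sum_{n\leq M}\hat t_n\hat\omega_n$. Multiplication by this symplectic element is injective on $\Lambda_M^j$ for $j<M$. So in these degrees the left-hand side of (\ref{model}) has cohomology $\Lambda_M/(c)\otimes\Lambda V_2'$.

\textit{Step 3: $V'$ lies in degrees at least five.} Let $0\neq\nu\in V'$ have degree $k+2$. Then $\sigma_\nu$ has degree $k$, weight zero and some order $r\geq2$. The space $V'$ does not depend on $M$, so we may take $M>k$. The class of $\sigma_\nu$ in $\HH^k(W_M)$ is $\bar F(\nu_2)\neq0$. By Lemma 2, its restriction $\Pi\,dt_1\wedge\ldots\wedge dt_k$ to $W_k$ is not exact.

The polynomial $\Pi\in\cA$ has order $r$ and weight $k(k+1)/2$. Its linear terms are $x$-derivatives, so it must contain a monomial with at least two factors. Such a monomial has weight at least $r+4$. Thus
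\begin{equation}\label{bound}
2\leq r\leq\frac{k(k+1)}2-4 .
\end{equation}
This forces $k\geq3$.\eop

\st{Remark}The proof shows that nonzero polynomials in the $\sigma_\nu$, of degree less than $M$, stay nontrivial in $W_M$. In contrast, all hydrodynamic laws become exact there.

\medskip
Theorem 2(c) follows from Lemma 3 and (\ref{bound}). The other parts are proved below.

\subsection{Three-Dimensional Conservation Laws}

By Theorem 1, the space $\HH^2(\Omega_3)$ is spanned by
\[
dt_m\wedge dt_n\ \ (m<n),\qquad dt_n\wedge\omega_k,\qquad \omega_i\wedge\omega_j\ \ (i<j),
\]
with the single relation (\ref{rel}). Put $p=p(\lambda)$ and $q=p(\zeta)$. The generating equation of \cite{MP} states that the form\footnote{The arXiv version of \cite{MP} prints $+H_0$ in the last term. The equations in its proof give $-H_0$.}
\[
(p-q)^3\Bigl(dx\wedge dt+(p+q)\,dx\wedge dy+\Bigl(\frac{p^2+3pq+q^2}{5}-H_0\Bigr)dt\wedge dy\Bigr)
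\]
is closed. The terms containing both $p$ and $q$ add up to
\[
pq(q-p)\bigl(3\,dx\wedge dt+2(p+q)\,dx\wedge dy+(pq-3H_0)\,dt\wedge dy\bigr).
\]
The same is true of $6\,\omega(\lambda)\wedge\omega(\zeta)$, since
\[
\omega(\lambda)=p\,dx+\Bigl(\frac{p^2}{2}+H_0\Bigr)dt+\Bigl(\frac{p^3}{3}+H_0p+H_1\Bigr)dy .
\]
So for $i,j\geq1$ the coefficient of $\lambda^{-i}\zeta^{-j}$ in the generating form is $6\,\omega_i\wedge\omega_j$. This proves Theorem 2(a).

\subsection{Four-, Five- and Six-Dimensional Conservation Laws}

For $k=3$ and $k=4$, inequality (\ref{bound}) gives $a=r-k\leq2$. Since $V^3=\CC\nu_*$ and $V^4=0$, the algebra $\cM$ has no products of generators in degrees up to seven. Therefore $V^q=\HH^q(\fp)$ for $3\leq q\leq6$. By (\ref{list}), each of $V^5$ and $V^6$ is one-dimensional, and the corresponding forms have order two.

The forms (\ref{sigma}) have order two and weight zero, whereas $dt_n\wedge\sigma_3$ and $\omega_k\wedge\sigma_3$ have nonzero weights. Hence Theorem 2(b) follows from the next statement.

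\st{Lemma 6}\textit{The forms $\sigma_3$ and $\sigma_4$ are closed. They are not exact when their degree is less than $M$.}

\st{Proof}We omit wedge signs. The hierarchy and its zero curvature equations read $d\lambda=B_p\lambda_x-B_x\lambda_p$ and $dB=B_pB_x$. Consider the odd derivation $\nabla=d-B_p\partial_x+B_x\partial_p$. Then $\nabla\lambda=0$ and $\nabla B=-B_pB_x$. For any form $\chi$,
\[
\nabla\chi_p=(\nabla\chi)_p+B_{pp}\chi_x-B_{px}\chi_p,\qquad
\nabla\chi_x=(\nabla\chi)_x+B_{px}\chi_x-B_{xx}\chi_p .
\]
With $\psi=\lambda_x/\lambda_p$ these rules give
\begin{gather*}
\nabla B_p=0,\qquad\nabla B_{pp}=2B_{pp}B_{px},\qquad\nabla B_{px}=B_{pp}B_{xx},\\
\nabla\psi=2\psi B_{px}-\psi^2B_{pp}-B_{xx}.
\end{gather*}
Put $\Theta=B_pB_{pp}B_{px}$. Then $\nabla\Theta=0$, and
\[
\nabla(\psi\Theta)=-B_{xx}\Theta,\qquad\nabla(\psi B\Theta)=BB_{xx}\Theta .
\]
Both right-hand sides are polynomial in $p$. In general $\nabla\chi=d\chi-(B_p\chi)_x+(B_x\chi)_p$, and $B_p\chi=0$ for $\chi=\psi\Theta$ and $\chi=\psi B\Theta$. Taking residues gives $d\sigma_3=d\sigma_4=0$.

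Suppose that one of these forms equals $d\beta$. We may assume that $\beta$ has order one. We use the symbols of Subsection \ref{subsec:lin}, and put $b(z)=\sum_{n\leq M}z^ndt_n/n$. The linear part of $\beta$ has a symbol $\kappa^2\eta(z)$. The forms (\ref{sigma}) have no linear part, so $b'\eta=0$. As $b'=dx+\ldots$, this gives $\eta=b'\tilde\eta$. Subtracting the differential of the form with symbol $\kappa\tilde\eta$ removes the linear part of $\beta$.

The quadratic part of $d\beta$ is then divisible by $\kappa_1b'(z_1)+\kappa_2b'(z_2)$. So it vanishes on the locus $z_1=z_2=z$, $\kappa_1=-\kappa_2=\kappa$. On the other hand, the linear parts of $\psi$ and $B_x$ have the symbols
\[
\frac{\kappa^2}{p-z},\qquad\kappa^2\,\frac{b'(p)-b'(z)}{p-z}.
\]
On the same locus, the quadratic parts of $\sigma_3$ and $\sigma_4$ are thus nonzero multiples of $\kappa^4b'b''b'''$ and $\kappa^4bb'b''b'''$. The components of these forms are Wronskians of distinct monomials, so they do not vanish. This is a contradiction.\eop

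For $M=4$ we have $\psi=u_xp^{-1}+v_xp^{-2}+(w_x-uu_x)p^{-3}+\ldots$, and
\begin{align*}
\Theta={}&u_x\,dx\,dt\,dy+(2pu_x+v_x)\,dx\,dt\,dz\\
&+(p^2u_x+2pv_x-2uu_x)\,dx\,dy\,dz\\
&+(p^2v_x-2puu_x-uv_x+vu_x)\,dt\,dy\,dz .
\end{align*}
The residue of $\psi\Theta$ gives (\ref{four}).

It remains to prove Theorem 2(d). We have seen that $\HH^3(\fp)_a=\HH^5(\fp)_a=0$ for $a\geq0$, and $\HH^1(\fh)=0$ because $\fh$ is perfect. Sequence (\ref{gysin}) gives first $\HH^3(\fh)_6=0$ and then $\HH^5(\fh)_5=0$. Hence the Gelfand--Kalinin--Fuks class has a nonzero image in $\HH^7(\fp)_4$. There are no products in degree seven, so it is represented by a generator $\nu\in V^7_4$. The form $\sigma_\nu$ has degree five and order nine. This completes the proof of Theorem 2.

\section{Appendix}\label{sec:app}

Here we prove Lemma 4. The argument is an algebraic version of the diagonal filtration of Gelfand and Fuks (see \cite{Fuks,HK}). We fix the first component $a$ of the bidegree and forget the second. All constructions below are natural in $\cB$.

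Write
\[
C=C(\cB,U)=\bigoplus_{n\geq0}\bigl((E^\vee)^{\otimes n}\otimes\cO(U^n)\bigr)^{S_n}.
\]
In degree $q$ only $n\leq q$ occurs, and only a finite-dimensional part of $(E^\vee)^{\otimes n}$ is involved.

For a closed subset $Z\subset U^n$, let $\widehat\cO_Z$ be the completion of $\cO(U^n)$ along $Z$. Let $\Delta_m\subset U^n$ consist of the tuples with at most $m$ distinct entries. Define $C^{(m)}$ by replacing $\cO(U^n)$ with $\widehat\cO_{\Delta_m}$. The differential and the maps induced by morphisms are composed of derivatives, permutations and restrictions to diagonals. They therefore extend to $C^{(m)}$.

The complexes $C$ and $C^{(m)}$ agree in degrees at most $m$. So it suffices to prove the lemma for every $C^{(m)}$. We use induction, starting from $C^{(0)}=\CC$.

\textit{Step 1: an exact sequence.} For closed subsets $Y$ and $Z$, the sequence
\[
0\to\widehat\cO_{Y\cup Z}\to\widehat\cO_Y\oplus\widehat\cO_Z\to\widehat\cO_{Y\cap Z}\to0
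\]
is exact. Indeed, by the Artin--Rees lemma it is the inverse limit of the corresponding exact sequences for the ideals $I_Y^r$ and $I_Z^r$, and the transition maps are surjective.

A surjection $\pi:\{1,\ldots,n\}\to\{1,\ldots,m\}$ defines the diagonal $\Delta_\pi\cong U^m$, on which $p_i=p_j$ whenever $\pi(i)=\pi(j)$. The set $\Delta_m$ is the union of $\Delta_{m-1}$ and these diagonals. Two distinct diagonals meet inside $\Delta_{m-1}$. Adding them one at a time, we obtain the exact sequence
\begin{equation}\label{mv}
0\to\widehat\cO_{\Delta_m}\to\widehat\cO_{\Delta_{m-1}}\oplus\bigoplus_\pi\widehat\cO_{\Delta_\pi}\to\bigoplus_\pi\widehat\cO_{\Delta_\pi\cap\Delta_{m-1}}\to0,
\end{equation}
where $\pi$ is taken modulo $S_m$.

Let $\bar C$ be the part of $C$ with $n>0$. Then
\[
\bar C^{\otimes m}=\bigoplus_n\Bigl(\bigoplus_\pi(E^\vee)^{\otimes n}\otimes\cO(U^n)\Bigr)^{S_n},
\]
where $\pi$ now runs over all surjections. Let $T'$ and $T''$ be the complexes obtained by completing each summand along $\Delta_\pi$ and along $\Delta_\pi\cap\Delta_{m-1}$, respectively. The iterated reduced coproduct $C\to\bar C^{\otimes m}$ is a chain map, and it sends a tensor to its copies in all the summands. Hence (\ref{mv}) yields an exact sequence of complexes
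\begin{equation}\label{exact}
0\to C^{(m)}\to C^{(m-1)}\oplus(T')^{S_m}\to(T'')^{S_m}\to0 .
\end{equation}

\textit{Step 2: the complexes $T'$ and $T''$.} Let $R=\cO(U^m)$, with coordinates $z_1,\ldots,z_m$. The Taylor expansion $p_i=z_{\pi(i)}+y_i$ maps $\widehat\cO_{\Delta_\pi}$ into the complex
\[
R[[y_1,\ldots,y_n]]\otimes\Lambda(dz),\qquad\sum_{l=1}^m dz_l\Bigl(\frac{\partial}{\partial z_l}-\sum_{\pi(i)=l}\frac{\partial}{\partial y_i}\Bigr).
\]
This is a resolution. To see it, choose one index $i_l$ in each fibre of $\pi$. Then $R[[y]]=\widehat\cO_{\Delta_\pi}[[y_{i_1},\ldots,y_{i_m}]]$, the differential becomes $-\sum dz_l\,\partial/\partial y_{i_l}$, and the formal Poincar\'e lemma applies. In the same way, replacing $R$ by its completion along $\bigcup_{k\neq l}\{z_k=z_l\}$ gives a resolution of $\widehat\cO_{\Delta_\pi\cap\Delta_{m-1}}$.

Taylor expansion commutes with our operators, because their coefficients are constant. Power series in $y$ are the linear functionals on polynomials in $\partial$. So each of $T'$ and $T''$ is naturally and $S_m$-equivariantly quasi-isomorphic to a complex
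\[
\operatorname{Hom}_\CC\bigl((\bar\cB^{\otimes m})_a,\ R\otimes\Lambda(dz)\bigr),
\]
with the appropriate $R$. Here $\bar\cB$ is the part of $\cB$ of positive degree.

The degree in $dz$ defines a finite filtration of this complex. On its graded pieces, the differential is induced by that of $\bar\cB^{\otimes m}$ alone. Tensor products and $\operatorname{Hom}_\CC$ are exact. So a quasi-isomorphism $\cB'\to\cB$ induces quasi-isomorphisms on $T'$, on $T''$ and on their $S_m$-invariants. Sequence (\ref{exact}) completes the induction.\eop

\section{Conclusion}\label{sec:conc}

For the Benney hierarchy, the existence statement of \cite{MP} has been replaced by a classification in every dimension $M\geq3$. Hydrodynamic laws are exterior products of the ordinary laws and the $dt_n$. They give everything for $M=3$, and for no larger $M$. For $M=4$ one must add $\sigma_3$. For $M=5$ one must add $\sigma_4$, $dt_n\wedge\sigma_3$ and $\omega_k\wedge\sigma_3$.

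For $M\geq6$ the answer is expressed through the space $V$, for which we have no closed formula. By (\ref{bound}), finding the generators for a given $M$ is a finite problem in linear algebra. It would be useful to have a residue formula like (\ref{sigma}) for the law attached to the Gelfand--Kalinin--Fuks class.

Our results concern polynomial densities and fluxes of the full chains. Non-polynomial laws, hydrodynamic reductions and the Mikhal\"ev chains are not covered. In the last case the role of $\fg$ should pass to the loop algebra of vector fields on a line. Differentiation in the spectral parameter is not an inner derivation of that algebra, so Proposition 2 would need a replacement.

\end{document}
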